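\documentclass[11pt,twoside]{amsart}

\usepackage{amsfonts,amssymb}

\title{Degenerations for complexes with unbounded homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem2}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]

\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\dickebox}{{\vrule height5pt width5pt depth0pt}}
\newcommand{\fin}{\phantom{x}\hfill\dickebox\bigskip}
\newcommand{\Scomp}{comproj}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}

\begin{abstract}
Jensen, Su and Zimmermann introduced a geometric and an algebraic degeneration
relation for right bounded complexes over a finite dimensional algebra, and
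proved that the two agree on complexes with bounded homology. We show that this
hypothesis can be removed if and only if the algebra is piecewise hereditary.
We also show that these are exactly the algebras over which every indecomposable
right bounded complex is perfect.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$.
By results of Riedtmann \cite{Ri} and Zwara \cite{Zw}, a module $N$ lies in the
orbit closure of a module $M$ precisely when there is an exact sequence
$0\ra N\ra M\oplus Z\ra Z\ra 0$ of finite dimensional modules. Jensen, Su and
Zimmermann \cite{JSZ} transferred both conditions to the derived category
$D^-(A)$ of right bounded complexes of finitely generated modules. The complexes
of projective modules with prescribed terms, recorded in a dimension array
$\underline d$, form a topological space $\Scomp^{\underline d}$ with an action
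of a group $G$. They write $M\leq_{top}N$ for $N\in\overline{G\cdot M}$, and
$M\leq_\Delta N$ if some $Z$ in $D^-(A)$ fits into a distinguished triangle
$$N\lra M\oplus Z\lra Z\lra N[1]\;.$$
They show that $\leq_\Delta$ implies $\leq_{top}$ for all right bounded
complexes. Their main theorem adds the converse when $M$ and $N$ have bounded
homology.

The theory has since been developed in several directions. Order properties of
$\leq_\Delta$ are studied in \cite{JSZ2}. Jensen, Madsen and Su \cite{JMS}
proved a Riedtmann--Zwara theorem for finite dimensional $A_\infty$-modules.
Saor\'\i n and Zimmermann compared triangles with formal one parameter families,
obtaining an equivalence for compact objects \cite{SZ1}. They also proved that
$\leq_\Delta$ is left-right symmetric under finiteness assumptions \cite{SZ2}.
Recently Marquardt \cite{Ma} showed that for bounded complexes of projective
modules $Z$ can be chosen with terms in the same interval as $M$ and $N$, and
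she gave a version for ind-varieties. To our knowledge, it has remained
undecided whether $\leq_{top}$ implies $\leq_\Delta$ on the whole of
$\Scomp^{\underline d}$.

We answer this question for every algebra. Recall that $A$ is piecewise
hereditary if $D^b(A)$ is triangle equivalent to the bounded derived category of
a hereditary abelian category. Hereditary, tilted and canonical algebras are
examples.

\begin{Theorem2}
For a finite dimensional algebra $A$ over an algebraically closed field the
following are equivalent.
\begin{enumerate}
\item For every dimension array $\underline d$ and all
$M,N\in\Scomp^{\underline d}$, one has $M\leq_{top}N$ if and only if
$M\leq_\Delta N$.
\item $A$ is piecewise hereditary.
\item Every indecomposable object of $D^-(A)$ is perfect.
\end{enumerate}
\end{Theorem2}

If $M\leq_{top}N$, then \cite{JSZ} provides a triangle for each truncation of $M$
and $N$. The difficulty is to obtain a single $Z$ which is finitely generated in
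each degree. Over a piecewise hereditary algebra we build $Z$ one layer at a
time by a noetherian argument. Over any other algebra we construct a pair $M,N$
for which no $Z$ exists. These pairs also show that $\leq_\Delta$ can fail to be
transitive, and can fail to be left-right symmetric, on $D^-(A)$.

Condition (3) is related to the theorem of Happel and Zacharia \cite{HZ} that an
algebra which is not piecewise hereditary has indecomposable perfect complexes of
arbitrarily large length. Like them, we start from Ringel's path criterion (see
\cite{CR}) and form mapping cones along a path. In addition we have to control
the terms in low degrees, in order to pass to a limit.

Section~\ref{basics} fixes notation. In Section~\ref{positive} we prove that (2)
implies (1) and (3). Section~\ref{infinite} disproves (1) for algebras of
infinite global dimension. In Section~\ref{long} we show that (3) implies (2),
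and Section~\ref{finite} uses this to disprove (1) in the remaining cases.
Section~\ref{consequences} contains examples and consequences.

\section{Notation and preliminary results}\label{basics}

Modules are finitely generated, maps are composed from right to left, and
differentials have degree $-1$. A complex is a right bounded complex of
projective modules, and we identify $D^-(A)$ with the homotopy category of such
complexes. We write $\simeq$ for isomorphism in $D^-(A)$, and $Hom$ and $End$
refer to this category. The fibre of a morphism $f$ is $cone(f)[-1]$. The
category $D^b(A)$ is Krull--Schmidt.

A complex is minimal if its differential has image in the radical. Every complex
is the direct sum of a minimal and a contractible complex, and homotopy
equivalent minimal complexes are isomorphic. An object is perfect if its minimal
complex is bounded.

The points of $\Scomp^{\underline d}$ are the differentials on a fixed graded
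projective module $\bigoplus_iP_i$, whose multiplicities are listed in
$\underline d$. The group $G=\prod_iAut_A(P_i)$ acts by conjugation. Let
$\pi_nX$ be the subcomplex of $X$ formed by the terms of degree at most $n$. The
topology on $\Scomp^{\underline d}$ is the coarsest one for which all the maps
$\pi_n$, with values in affine varieties of bounded complexes, are continuous.
In particular $M\leq_{top}N$ implies $\pi_nM\leq_{top}\pi_nN$. We shall use the
following result.

\begin{Theorem}[{\cite[Theorems 1 and 2]{JSZ}}]\label{jsz}
Let $M,N\in\Scomp^{\underline d}$. If $M\leq_\Delta N$, then $M\leq_{top}N$. The
converse holds when $M$ and $N$ have bounded homology.
\end{Theorem}

Let $D_{\leq n}$ and $D_{>n}$ consist of the objects of $D^-(A)$ with homology
only in the indicated degrees. Then $Hom(D_{>n},D_{\leq n})=0$, and there are
functorial truncation triangles
$\tau_{>n}X\ra X\ra\tau_{\leq n}X\ra(\tau_{>n}X)[1]$. If $X$ is minimal, the
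minimal complex of $\tau_{\leq n}X$ is obtained by splicing $\pi_nX$ with a
minimal resolution of $im(\partial_{n+1})$. So it agrees with $X$ in degrees at
most $n$. If $A$ has finite global dimension $\delta$, it vanishes in degrees
above $n+\delta$, and hence
\begin{equation}\label{vanish}
Hom(D_{\leq n},D_{>n+\delta})=0\;.
\end{equation}

Put $R=k[[t]]$ and $K=k((t))$, with valuation $v$. A subscript $R$ or $K$
denotes extension of scalars. The next lemma is Riedtmann's one parameter family
over a formal base; compare \cite{Ri,JSZ,SZ1}.

\begin{Lemma}\label{arc}
Let $M\leq_\Delta N$. Then there are a complex $Y$ over $A_R$ with $Y/tY\simeq N$
and a chain map $\varphi:Y\ra M_R$ which becomes a quasi-isomorphism over $K$.
If $\dim H_j(M)=\dim H_j(N)$ for all $j\leq n$, then $H_j(Y)$ is $R$-free for
$j\leq n$, and $k\otimes^{\mathbb L}_R-$ sends the truncation triangle of $Y$ at
$n$ to that of $N$.
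\end{Lemma}

Proof. Write $N$ as the fibre of a chain map $(\psi,\theta):M\oplus Z\ra Z$. Let
$Y$ be the fibre of $(\psi,\theta-t):M_R\oplus Z_R\ra Z_R$ and let $\varphi$ be
the projection. The kernel of $\varphi$ is the fibre of $\theta-t$, and
$\theta-t$ is invertible over $K$ in each degree. This proves the first
assertion.

The $R$-module $H_j(Y)$ has rank $\dim H_j(M)$, and $H_j(Y)/tH_j(Y)$ embeds in
$H_j(N)$. So $H_j(Y)$ is free for $j\leq n$. It follows that
$k\otimes^{\mathbb L}_R\tau_{\leq n}Y$ lies in $D_{\leq n}$, while
$k\otimes^{\mathbb L}_R\tau_{>n}Y$ always lies in $D_{>n}$.
\fin

\section{The two relations agree for piecewise hereditary algebras}
\label{positive}

In this section $A$ is piecewise hereditary. Thus $D^b(A)$ has a bounded
$t$-structure with hereditary heart $\cH$ such that $Hom(U,U'[j])=0$ for
$U,U'\in\cH$ and $j\neq0,1$. If $h_j:D^b(A)\ra\cH$ denote its homology functors,
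then $X\simeq\bigoplus_jh_j(X)[j]$ for $X\in D^b(A)$. Applying this to the simple
modules shows that the global dimension $\delta$ of $A$ is finite.

Choose $c\geq1$ with $h_j(A)=0$ for $|j|\geq c$. For $U\in\cH$ the space
$H_i(U)=Hom(A[i],U)$ vanishes when $|i|>c$. So the minimal complex of $U$ lies in
degrees $-c,\dots,c+\delta$, and every sum $\bigoplus_{j\geq j_0}U_j[j]$ with
$U_j\in\cH$ exists in $D^-(A)$.

For any complex $X$, the map $h_j(\pi_nX)\ra h_j(\pi_{n+1}X)$ is an isomorphism
when $n\geq j+c$. We define $h_j(X)$ to be the stable value. A null-homotopic map
$X\ra X'$ induces a null-homotopic map $\pi_nX\ra\pi_{n+1}X'$, and $\pi_n$
preserves exact sequences. Hence the $h_j$ become homological functors on
$D^-(A)$.

\begin{Lemma}\label{split}
Every $X\in D^-(A)$ is isomorphic to $\bigoplus_jh_j(X)[j]$. In particular, the
indecomposable objects of $D^-(A)$ are perfect.
\end{Lemma}

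Proof. For each $j$ take $n\geq j+c$ and compose the inclusion of the summand
$h_j(X)[j]$ of $\pi_nX$ with $\pi_nX\ra X$. The sum of these maps has a cone $Q$
with $h_j(Q)=0$ for all $j$. Then $h_j(\pi_nQ)=0$ for $j\leq n-c$, and so
$H_i(Q)=H_i(\pi_nQ)=0$ for $i\leq n-2c$. As $n$ is arbitrary, $Q\simeq0$.
\fin

\begin{Lemma}\label{layers}
For $M,N\in D^-(A)$ one has $M\leq_\Delta N$ if and only if there are objects
$B_j,Z_j$ of $\cH$, zero for $j\ll0$, and exact sequences
\begin{equation}\tag{$*_j$}
0\lra B_j\lra h_j(N)\lra h_j(M)\oplus Z_j\stackrel{\theta_j}{\lra}Z_j\lra
B_{j-1}\lra0\;.
\end{equation}
\end{Lemma}

Proof. The long exact sequence of a triangle $N\ra M\oplus Z\ra Z\ra N[1]$ breaks
up into such sequences, with $Z_j=h_j(Z)$.

Conversely, put $U_j=h_j(M)\oplus Z_j$ and $L_j=ker(\theta_j)$. Let
$\epsilon_j\in Ext^1_\cH(L_j,B_j)$ be the class of $h_j(N)$. Since $\cH$ is
hereditary, the inclusion $L_j\ra U_j$ and the epimorphism $Z_{j+1}\ra B_j$
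induce surjections
$$Ext^1_\cH(U_j,Z_{j+1})\lra Ext^1_\cH(U_j,B_j)\lra Ext^1_\cH(L_j,B_j)\;.$$
Choose preimages $\epsilon_j''\mapsto\epsilon_j'\mapsto\epsilon_j$. Put
$Z=\bigoplus_jZ_j[j]$ and $U=\bigoplus_jU_j[j]\simeq M\oplus Z$. Let
$\theta:U\ra Z$ have the components
$(\theta_j,\epsilon''_j):U_j[j]\ra Z_j[j]\oplus Z_{j+1}[j+1]$, and let $N'$ be
its fibre. There are exact sequences $0\ra B_j\ra h_j(N')\ra L_j\ra0$.

The composite $U\ra Z\ra B_j[j+1]$ is $\epsilon'_j$ on $U_j[j]$ and zero on the
other summands. So if $N''$ is its fibre, then $h_j(N'')$ is the middle term of
$\epsilon_j'$. A morphism $N'\ra N''$ between the two triangles exhibits
$h_j(N')$ as the pullback of this extension along $L_j\ra U_j$. Hence
$h_j(N')\simeq h_j(N)$ for all $j$, and $N'\simeq N$ by Lemma~\ref{split}.
\fin

\begin{Lemma}\label{noether}
Let $M$ and $N$ be complexes with isomorphic terms in all large degrees. Let
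$\cB$ be a set of bounded complexes having only finitely many dimension arrays.
Suppose that for each large $n$ some $B\in\cB$ satisfies
$\pi_nM\leq_\Delta\pi_nN\oplus B$. Then a single $B\in\cB$ satisfies this for all
large $n$.
\end{Lemma}

Proof. One dimension array $\underline e$ serves for infinitely many $n$. For
such $n$ and $B$, the long exact homology sequence gives
$[\pi_nM]=[\pi_nN]+[B]$ in $K_0(D^b(A))$. The indecomposable projective modules
form a basis of this group. Hence the finitely supported array
$\underline{dim}(M)-\underline{dim}(N)-\underline e$ has alternating sum zero.
So there are bounded contractible complexes $O$ and $O'$ such that $M\oplus O$
and $N\oplus O'\oplus B$ have the same dimension array for all
$B\in\Scomp^{\underline e}$. For $n$ beyond the degrees of $O$, $O'$ and
$\underline e$, put
$$C_n=\{B\in\Scomp^{\underline e}\mid
\pi_nM\oplus O\leq_{top}\pi_nN\oplus O'\oplus B\}\;.$$
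By Theorem~\ref{jsz}, $B\in C_n$ if and only if
$\pi_nM\leq_\Delta\pi_nN\oplus B$. The set $C_n$ is closed, being the preimage of
a fixed orbit closure, and truncation gives $C_{n+1}\subseteq C_n$. Since
$\Scomp^{\underline e}$ is a variety, the chain becomes stationary. Infinitely
many $C_n$ meet $\cB$, and therefore so does their intersection.
\fin

\begin{Theorem}\label{hereditary}
Let $A$ be piecewise hereditary and let $M,N\in\Scomp^{\underline d}$. If
$M\leq_{top}N$, then $M\leq_\Delta N$.
\end{Theorem}

Proof. By Lemma~\ref{split} we may write $M=O\oplus\bigoplus_jM^j$ as a complex,
where $O$ is contractible and $M^j$ is the minimal complex of $h_j(M)[j]$. Put
$M^{>i}=O\oplus\bigoplus_{j>i}M^j$, and define $N^j$ and $N^{>i}$ in the same
way. The complexes $M^{>i}$ and $N^{>i}$ have isomorphic terms in large degrees.
Call $B\in\cH$ \emph{$i$-admissible} if
$$\pi_nM^{>i}\leq_\Delta\pi_nN^{>i}\oplus B[i]\quad\mbox{for all large }n\;.$$
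For $i\ll0$ we have $M^{>i}=M$ and $N^{>i}=N$, and then $0$ is $i$-admissible by
Theorem~\ref{jsz}. We claim that for any $(i-1)$-admissible $B_{i-1}$ there is an
exact sequence $(*_i)$ in which $B_i$ is $i$-admissible. The theorem follows from
this claim by induction and Lemma~\ref{layers}.

Let $n$ be large. Then $h_j(\pi_nM^{>i})=0=h_j(\pi_nN^{>i})$ for $j\leq i$, and
the assumption reads
$$M^i\oplus\pi_nM^{>i}\leq_\Delta B_{i-1}[i-1]\oplus N^i\oplus\pi_nN^{>i}\;.$$
Apply Lemma~\ref{layers} to this relation, and call the resulting objects
$B^n_j$ and $Z^n_j$. We have $B^n_j=0$ for $j<i-1$, so the sequence of index
$i-1$ is
$$0\lra B^n_{i-1}\lra B_{i-1}\lra Z^n_{i-1}\lra Z^n_{i-1}\lra0\;.$$
Endomorphism algebras in $\cH$ are finite dimensional, so an endomorphism which
is an epimorphism is invertible. Hence $B^n_{i-1}\simeq B_{i-1}$. The sequence of
index $i$ is therefore a sequence $(*_i)$ for $M$ and $N$, with ends $B^n_i$ and
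$B_{i-1}$. The sequences of index $j>i$, together with the sequence
$0\ra B^n_i\ra B^n_i\ra0\ra0\ra0\ra0$ in index $i$, give
$$\pi_nM^{>i}\leq_\Delta\pi_nN^{>i}\oplus B^n_i[i]$$
by Lemma~\ref{layers}. In view of Lemma~\ref{noether}, it remains to see that the
minimal complexes of the $B^n_i$ have only finitely many dimension arrays.

Each $B^n_i$ is a subobject of $h_i(N)$, and its class
$[h_i(N)]-[h_i(M)]-[B_{i-1}]$ does not depend on $n$. So for a fixed $T\in\cH$
the numbers $\dim Hom(T,B^n_i)$ are bounded, and by the Euler form so are the
numbers $\dim Ext^1_\cH(T,B^n_i)$. Taking $T=\bigoplus_jh_j(A)$ bounds the total
dimension of the homology of $B^n_i$, which lies in degrees $-c,\dots,c$. This
bounds $\dim Hom(B^n_i,S[j])$ for all simple modules $S$ and
$-c\leq j\leq c+\delta$. These numbers are the entries of the dimension array.
\fin

\section{The two relations differ in infinite global dimension}\label{infinite}

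\begin{Theorem}\label{infgldim}
Let $A$ have infinite global dimension. Then there are complexes $M,L,N$ with the
same dimension array such that $M$ is perfect, $M\leq_\Delta L\leq_\Delta N$ and
$M\leq_{top}N$, but $M\not\leq_\Delta N$.
\end{Theorem}

Proof. Let $S$ be a simple module whose minimal projective resolution $P$ is
infinite. Let $\xi:P\ra Q=P/\pi_1P$ be the projection. Then $Q\simeq\Omega[2]$,
where $\Omega$ is the second syzygy of $S$. Let $Q^0$ have the terms of $Q$ and
zero differential. Put
$$M=cone(\xi)[-1]\simeq\pi_1P,\qquad L=P\oplus Q[-1],\qquad
N=P\oplus Q^0[-1]\;.$$
The fibre of the map $M\oplus P\ra P$ given by the projection on $M$ and zero on
$P$ is $L$. So $M\leq_\Delta L$. The direct sum over $j\geq2$ of the exact
sequences
$$0\lra Q_j[j]\lra Q/\pi_{j-1}Q\lra Q/\pi_jQ\lra0$$
has the form $0\ra Q^0\ra Q\oplus Z\ra Z\ra0$, where
$Z=\bigoplus_{j\geq2}Q/\pi_jQ$ is finitely generated in each degree. Thus
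$L\leq_\Delta N$. Since $\leq_{top}$ is transitive, Theorem~\ref{jsz} gives
$M\leq_{top}N$.

Suppose that $M\leq_\Delta N$, and take $\varphi:Y\ra M_R$ as in Lemma~\ref{arc}
with $n=0$. Then $H_0(\varphi)$ embeds $H_0(Y)$ in $S_R$. As $A\ra End_k(S)$ is
onto, the image is $t^rS_R$ for some $r\geq0$. So we may identify
$\tau_{\leq0}Y$ with $P_R$ in such a way that $\tau_{\leq0}\varphi=t^r$. Let $Y'$
be a minimal projective resolution of $(\tau_{>0}Y)[1]$ over the noetherian
semiperfect ring $A_R$. By naturality of the truncation triangles there are chain
maps
$$P_R\stackrel{w}{\lra}Y'\stackrel{\psi}{\lra}Q_R$$
whose composite is homotopic to $t^r\xi$.

The complex $Y'/tY'$ is minimal and homotopy equivalent to $Q^0$, hence
isomorphic to $Q^0$. So $Y'$ lies in degrees at least $2$, and its differential
has the form $t\partial$ with $\partial^2=0$. Let $Y''$ have the terms of $Y'$
and the differential $\partial$. Multiplication by $t^{j-2}$ in degree $j$ is a
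chain map $\lambda:Y'\ra Y''$. The map $H_2(\lambda)$ is onto, and its kernel is
killed by $t$. For a complex $X$ in degrees at least $2$, homotopy classes of
maps $X\ra Q_R$ correspond to homomorphisms $H_2(X)\ra\Omega_R$. Since $\Omega_R$
is torsion free, $\psi$ is homotopic to $\psi'\lambda$ for some $\psi'$.

Now $t^r\xi$ is homotopic to $\psi'\lambda w$. As $P$ and $Q$ are minimal, the
two maps are equal modulo $rad(A)$. So for all $j\geq2$, multiplication by $t^r$
on the non-zero free $R$-module $(P_j/rad(P_j))_R$ is divisible by $t^{j-2}$.
This is false for $j>r+2$.
\fin

\section{Indecomposable complexes of infinite length}\label{long}

A path from $X$ to $X'$ in $D^b(A)$ is a sequence $X=U_0,\dots,U_\ell=X'$ of
indecomposable objects such that for each $i$ either $Hom(U_{i-1},U_i)\neq0$ or
$U_i=U_{i-1}[1]$. We use the following part of Ringel's criterion
\cite[Section 5]{CR}: \emph{if $A$ is not piecewise hereditary, then for some
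indecomposable $X\in D^b(A)$ there is a path from $X[1]$ to $X$.}

The next lemma lets us follow a path while keeping control of the low degrees.

\begin{Lemma}\label{glue}
Let $n\geq0$ and $L,W\in D^b(A)$. Let $\cC$ be the class of indecomposable
$C\in D^b(A)$ such that $\tau_{\leq0}C\neq0$ and $\tau_{\leq n}C$ is a direct
summand of $L$. Suppose that there are $C\in\cC$ and an indecomposable
$X\in D^b(A)\cap D_{>n}$ with $Hom(W,X)\neq0\neq Hom(X,C)$. Then
$Hom(W\oplus W[1],C')\neq0$ for some $C'\in\cC$.
\end{Lemma}

Proof. Assume that $Hom(W\oplus W[1],\cC)=0$. Write $|U|=\sum_j\dim H_j(U)$.
Among the pairs $(X,C)$ as in the statement, choose one for which
$(|\tau_{\leq n}C|,\,|X|+|C|)$ is lexicographically least. Let $f:X\ra C$ be
non-zero. The map $C\ra cone(f)$ is an isomorphism on homology in degrees at most
$n$. So $cone(f)\simeq C_1\oplus C_2$ with $C_1\in\cC$.

After adding a contractible complex to $C$, we may represent
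$C\ra C_1\oplus C_2$ by a surjective chain map, and $X$ by its kernel. Put
$U=ker(C\ra C_1)$ and $F=ker(C\ra C_2)$. We obtain distinguished triangles
$$X\lra F\lra C_1\lra X[1]\quad\mbox{and}\quad
X\lra F\oplus U\lra C\lra X[1]\;.$$
Since $f$ factors through $U$, we have $U\not\simeq0$. The first triangle gives
$\tau_{\leq n}F\simeq\tau_{\leq n}C_1$. It also gives $Hom(W,F)\neq0$, because
$Hom(W[1],C_1)=0$. So $F$ has indecomposable summands $F_1\in\cC$ and $F_2$ with
$Hom(W,F_2)\neq0$. By our assumption these are not isomorphic. Hence $F\oplus U$
has at least three indecomposable summands. Therefore the second triangle does
not split, and
\begin{equation}\label{smaller}
|F_1|+|F_2|<|F\oplus U|\leq|X|+|C|\;.
\end{equation}

If the component $X\ra F_1$ in that triangle were zero, then $F_1\ra C$ would be
a split monomorphism, hence invertible, and the triangle would split. So this
component is non-zero, and dually so is $F_2\ra C$. Thus $(X,F_1)$ is one of our
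pairs. Now $\tau_{\leq n}F_1\oplus\tau_{\leq n}F_2$ is a summand of
$\tau_{\leq n}C$. Minimality therefore forces $\tau_{\leq n}F_2=0$ and
$|F_1|\geq|C|$. But then $(F_2,C)$ is also one of our pairs, and $|F_2|\geq|X|$.
This contradicts (\ref{smaller}).
\fin

\begin{Lemma}\label{local}
\begin{enumerate}
\item[(a)] Every non-zero object of $D^-(A)$ has an indecomposable direct
summand.
\item[(b)] Let $X\in D^-(A)$ be indecomposable and let $a$ be an integer. For all
large $b$, every endomorphism of $\tau_{\leq b}X$ has at most one eigenvalue on
$\bigoplus_{j\leq a}H_j(X)$. In particular, in a decomposition of
$\tau_{\leq b}X$ at most one summand lies outside $D_{>a}$.
\end{enumerate}
\end{Lemma}

Proof. Let $X$ be a non-zero minimal complex. The chain endomorphisms of $\pi_nX$
which extend to $\pi_bX$ form a finite dimensional algebra. It decreases with
$b$, and so has a stable value $E_n$. The restriction maps $E_{n+1}\ra E_n$ are
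onto, and their inverse limit is the algebra of chain endomorphisms of $X$.
Primitive idempotents lift to primitive idempotents along surjections of finite
dimensional algebras. So a primitive idempotent of some $E_n$ yields a non-zero
summand of $X$ which is indecomposable as a complex. Being minimal, this summand
is indecomposable in $D^-(A)$. This proves (a).

If $X$ is indecomposable, the same lifting shows that each $E_n$ is zero or
local. An endomorphism of $\tau_{\leq b}X$, represented on its minimal complex,
restricts to a chain endomorphism of $\pi_bX$. For large $b$ its restriction to
$\pi_{a+1}X$ lies in $E_{a+1}$, and so is the sum of a scalar and a nilpotent
map. This proves (b).
\fin

\begin{Prop}\label{ray}
If $A$ is not piecewise hereditary, then $D^-(A)$ contains an indecomposable
object which is not perfect.
\end{Prop}

Proof. Concatenate the shifts of a path from $X[1]$ to $X$. This gives
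indecomposable objects $X_0,X_1,\dots$ of $D^b(A)$ with $X_{i+\ell}=X_i[1]$, such
that for each $i$ either $Hom(X_{i+1},X_i)\neq0$ or $X_i=X_{i+1}[1]$. Let $n_i$
be the largest integer with $X_i\in D_{>n_i}$. Then $n_i$ tends to infinity.
After shifting and dropping an initial segment, we may assume that $n_0<0$ and
$n_i\geq0$ for $i\geq1$. This forces $Hom(X_1,X_0)\neq0$.

For $i\geq1$ we construct indecomposable $C_i\in D^b(A)$ and integers $s_i\geq0$
such that
$$\tau_{\leq0}C_i\neq0,\qquad Hom(X_i[s_i],C_i)\neq0,$$
and $\tau_{\leq n_i}C_{i+1}$ is a summand of $\tau_{\leq n_i}C_i$. Start with
$C_1=X_0$ and $s_1=0$. If $X_i=X_{i+1}[1]$, take $C_{i+1}=C_i$ and
$s_{i+1}=s_i+1$. Otherwise apply Lemma~\ref{glue} to the pair $(X_i[s_i],C_i)$,
with $n=n_i$, $L=\tau_{\leq n_i}C_i$ and $W=X_{i+1}[s_i]$.

For fixed $n$ and large $i$, the object $\tau_{\leq n}C_{i+1}$ is a summand of
$\tau_{\leq n}C_i$. So the isomorphism class of $\tau_{\leq n}C_i$ is eventually
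constant. Taking the $C_i$ minimal, the same holds for the complex $\pi_nC_i$.
These stable values fit together to a minimal complex $C\neq0$ such that, for
each $n$, the complexes $\pi_nC$ and $\pi_nC_i$ are isomorphic for large $i$.

Suppose that $C$ has a non-zero bounded summand $C'$, lying in degrees less than
$n$. For large $i$ it is a summand of $\pi_nC_i$, hence of $C_i$, and so
$C_i\simeq C'$. This contradicts $Hom(X_i[s_i],C_i)\neq0$ once $n_i\geq n$. Thus
an indecomposable summand of $C$, which exists by Lemma~\ref{local}, is not
perfect.
\fin

\section{The two relations differ in the remaining cases}\label{finite}

In this section $A$ has finite global dimension $\delta$ and is not piecewise
hereditary. In particular $\delta\geq1$. We cut the complex of
Proposition~\ref{ray} into bounded blocks. We then choose new maps between
consecutive blocks, together with degenerations of these maps which force a
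valuation to drop from each block to the next. Example~\ref{auslander} shows the
simplest instance.

\begin{Lemma}\label{blocks}
There are integers $c_0,c_1,\dots$ with $c_{i+1}>c_i+\delta$, and objects
$$B_i=B_i^-\oplus T_i\oplus B_i^+\in D_{>c_i}\cap D_{\leq c_{i+1}}$$
with $B_0^-=0$, which have the following properties for all $i\geq0$.
\begin{enumerate}
\item[(a)] $T_i$ is indecomposable and has multiplicity one in $B_i$. So it
defines an algebra homomorphism $\alpha_i:End(B_i)\ra End(T_i)/rad=k$.
\item[(b)] $Hom(B_i^-,B_{i+1}[1])=0=Hom(B_i,B_{i+1}^+[1])$.
\item[(c)] There is a morphism $\xi:B_i\ra B_{i+1}[1]$ such that
$\alpha_i(g)=\alpha_{i+1}(g')$ whenever $g\in End(B_i)$ and $g'\in End(B_{i+1})$
satisfy $g'[1]\,\xi=\xi g$.
\end{enumerate}
\end{Lemma}

Proof. At stage $i$ we are given integers $c_i$ and $m_i\geq c_i+\delta$, an
object $B_i^-\in D_{>c_i}\cap D_{\leq m_i}$, and an indecomposable non-perfect
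$X_i\in D_{>c_i}$ which is not in $D_{>c_i+\delta}$. Proposition~\ref{ray}
provides such data for $i=0$, with $B_0^-=0$.

By Lemma~\ref{local} we can choose $c_{i+1}>m_i+\delta$ so that
$$\tau_{\leq c_{i+1}}X_i=T_i\oplus B_i^+,$$
where $T_i\notin D_{>c_i+\delta}$ is indecomposable and
$B_i^+\in D_{>c_i+\delta}$. Let
$w:T_i\oplus B_i^+\ra(\tau_{>c_{i+1}}X_i)[1]$ be the connecting morphism. Its
source and target are non-zero, and $X_i$ is indecomposable. So $w$ is non-zero
on every non-zero summand of its source, and has a non-zero component in every
non-zero summand of its target.

By (\ref{vanish}) this has two consequences. First, $T_i\notin D_{\leq m_i}$. So
$T_i$ is a summand of neither $B_i^-$ nor $B_i^+$, and (a) holds. Second, every
non-zero summand of $\tau_{>c_{i+1}}X_i$ has homology in some degree at most
$a:=c_{i+1}+\delta$. Thus $\tau_{>c_{i+1}}X_i$ is a finite sum of indecomposable
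objects, and we can write
$$\tau_{>c_{i+1}}X_i=X_{i+1}\oplus X'$$
with $X_{i+1}\notin D_{>a}$ indecomposable and not perfect. Choose
$m_{i+1}\geq a$ so that Lemma~\ref{local}(b) holds for $X_i$, $a$ and
$b=m_{i+1}$. Put $B_{i+1}^-=\tau_{\leq m_{i+1}}X'$. This completes the
construction, and (b) follows from (\ref{vanish}).

For (c), let
$$p:X_{i+1}\oplus X'\lra
\tau_{\leq c_{i+2}}X_{i+1}\oplus\tau_{\leq m_{i+1}}X'=B_{i+1}$$
be the natural map. Let $\xi$ be $p[1]w$ on $T_i\oplus B_i^+$ and zero on
$B_i^-$. Let $F$ be the fibre of $p[1]w$. Its homology is that of
$T_i\oplus B_i^+$ in degrees up to $c_{i+1}$, and that of $B_{i+1}$ above. The
map $X_i\ra F$ induced by $p$ therefore gives
$\tau_{\leq m_{i+1}}X_i\simeq\tau_{\leq m_{i+1}}F$.

If $g'[1]\xi=\xi g$, then $g'$ and the component of $g$ in $End(T_i\oplus B_i^+)$
extend to an endomorphism of the triangle defining $F$. Both $T_i$ and $T_{i+1}$
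have homology in degrees at most $a$. So the one dimensional modules given by
$\alpha_i$ and $\alpha_{i+1}$ are composition factors of the homology of
$T_i\oplus B_i^+$ and of $B_{i+1}$ in these degrees, over the respective
endomorphism algebras. Hence $\alpha_i(g)$ and $\alpha_{i+1}(g')$ are eigenvalues
of one endomorphism of $F$ on $\bigoplus_{j\leq a}H_j(F)$. They are equal by the
choice of $m_{i+1}$.
\fin

The geometric step concerns bimodules only. Let $E$ be a finite dimensional
algebra, $V$ a finite dimensional $E$-bimodule, and $\alpha,\beta:E\ra k$ algebra
homomorphisms. The connected group $E^\times$ acts on $V$ by
$\xi^g=g^{-1}\xi g$. Call $\xi\in V$ \emph{linked} if $\alpha$ and $\beta$ agree
on the subalgebra $E_\xi=\{g\in E\mid g\xi=\xi g\}$. This depends only on the
orbit of $\xi$. Call an idempotent $e\in E$ \emph{separating} if $\alpha(e)=1$
and $\beta(e)=0$. The following proof realizes a minimal degeneration by an
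extension; compare Zwara's results on minimal degenerations of modules \cite{Zw}.

\begin{Lemma}\label{cut}
Suppose that $V$ contains a linked element and that $V=(1-\epsilon)V\epsilon$ for
some separating idempotent $\epsilon$. Then there are a separating idempotent
$e$, an element $\eta\in V$ with $e\eta=\eta e$, and $\zeta\in(1-e)Ve$, such that
for all $g\in E_K^\times$
$$(\eta+\zeta)^g\in\eta+tV_R\quad\Longrightarrow\quad
v(\alpha(g))>v(\beta(g))\;.$$
\end{Lemma}

Proof. For an idempotent $e$ put $\lambda_e(s)=se+1-e$. The stabilizer of any
$\xi\in V$ is open in the vector space $E_\xi$, which is the kernel of the
differential of the orbit map. So orbit maps are separable, and the tangent space
to the orbit at $\xi$ is $[E,\xi]=\{g\xi-\xi g\mid g\in E\}$.

Choose a linked $\xi$ whose orbit $\cO$ has the least possible dimension. The
formula $f(\xi^g)=\alpha(g)/\beta(g)$ defines a regular function on $\cO$ without
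zeros. We have $f(s\xi)=f(\xi^{\lambda_\epsilon(s)})=s$ for $s\neq0$. Restricting
to the line $k\xi\subseteq\overline\cO$ shows that $1/f$ is not integral over the
coordinate ring of $\overline\cO$. So $f$ vanishes along a prime divisor
$\widetilde D$ of the normalization of $\overline\cO$. The image $D$ of
$\widetilde D$ has codimension one, and is an irreducible component of
$\overline\cO\setminus\cO$.

Choose a general point $\eta\in D$. More precisely, we require that $\eta$ lies
on no other component of $\overline\cO\setminus\cO$, that its orbit has maximal
dimension among the orbits in $D$, and that it is the image of a point of
$\widetilde D$ at which $f$ is regular. The first two conditions give:
\begin{itemize}
\item[($\dagger$)] the only orbits in $\overline\cO$ whose closure contains
$\eta$ are $\cO$ and the orbit of $\eta$.
\end{itemize}
By an \emph{arc} we mean an element $y\in\eta+tV_R$ which is a $K$-point of
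$\cO$. Take an irreducible curve through the chosen point of $\widetilde D$ which
meets $\cO$, normalize it and complete it. This gives one arc with $v(f(y))>0$.
We shall show that all arcs have this property.

The orbit of $\eta$ has smaller dimension than $\cO$, so $\eta$ is not linked.
Take $g\in E_\eta$ with $\alpha(g)\neq\beta(g)$. A suitable polynomial in $g$ is
a separating idempotent $e\in E_\eta$. Under $\lambda_e$ we have a weight
decomposition $V=V_0\oplus V_+\oplus V_-$, where $V_+=(1-e)Ve$ has weight $1$,
$V_-=eV(1-e)$ has weight $-1$, and $\eta\in V_0$. The subspace $[E,\eta]$ is
graded. Let $W$ be a graded complement.

Let $y$ be an arc. Conjugating by suitable elements $1+t^mg_m$ for
$m=1,2,\dots$, we remove the $[E,\eta]$-components of the coefficients of $t^m$
one after the other. The product converges in $1+tE_R$, so $v(f(y))$ does not
change. We may thus assume that $y=y_0+y_++y_-\in\eta+tW_R$. Since
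$f(y^{\lambda_e(t)})=tf(y)$, the components $y_+$ and $y_-$ are not both zero.

Suppose that $y_+\neq0$, with lowest term $t^r\zeta$. Then $r>0$ and
$0\neq\zeta\in W\cap V_+$. The element
$$y'=y^{\lambda_e(t^{-r})}=y_0+t^{-r}y_++t^ry_-$$
lies in $\eta+\zeta+tV_R$, so $\eta+\zeta\in\overline\cO$. The points
$\eta+s\zeta$ with $s\neq0$ lie in one orbit. This is not the orbit of $\eta$,
because $\zeta\notin[E,\eta]$. By ($\dagger$) we get $\eta+\zeta\in\cO$. Hence
$f(y')$ is a unit of $R$, and $v(f(y))=r>0$. In the same way, $y_-\neq0$ implies
that $v(f(y))<0$ and that $\eta+\zeta'\in\cO$ for some $\zeta'\in V_-$.

The arc found above must be of the first kind. So there is $\zeta\in V_+$ with
$\xi':=\eta+\zeta\in\cO$. If an arc of the second kind existed, we would have
$h(\eta+\zeta')=\xi'h$ for some $h\in E^\times$ and $\zeta'\in V_-$. Since
$\zeta'e=0=e\zeta$, this gives
$$\xi'he=h\eta e=he\eta=he\xi'\;.$$
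But $\alpha(he)\neq0=\beta(he)$, whereas $\xi'$ is linked. So every arc satisfies
$v(f(y))>0$. For $y=(\xi')^g$ this is the assertion.
\fin

\begin{Theorem}\label{fingldim}
Let $A$ have finite global dimension and not be piecewise hereditary. Then there
are complexes $M$ and $N$ with the same dimension array and the same homology
such that $M\leq_{top}N$ but $M\not\leq_\Delta N$.
\end{Theorem}

Proof. Take the objects $B_i$ of Lemma~\ref{blocks}. Write each $B_i$ as a direct
sum of indecomposable minimal complexes, refining the given decomposition. Its
terms lie in degrees $c_i+1,\dots,c_{i+1}+\delta$. By Lemma~\ref{blocks}(c) we
can apply Lemma~\ref{cut} to
$$E=End(B_i)\times End(B_{i+1}),\qquad V=V_i:=Hom(B_i,B_{i+1}[1]),$$
with $\alpha=\alpha_i$, $\beta=\alpha_{i+1}$ and $\epsilon=(1,0)$. Here the first
factor of $E$ acts on the right and the second on the left. We obtain
$\eta_i,\zeta_i\in V_i$ and a separating idempotent $e_i=(p_i,q_{i+1})$.

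The conclusion of Lemma~\ref{cut} is preserved when $e$, $\eta$ and $\zeta$ are
conjugated simultaneously. So we may assume that $p_i$ and $q_{i+1}$ are sums of
projections onto the chosen indecomposable summands. Put $q_0=0$. Then $p_i$ is
the identity on $T_i$, and $q_i$ is zero on $T_i$. Represent the matrix entries
of $\eta_i$ and $\zeta_i$ by chain maps, taking the zero map for each zero entry.

For $s\in k$ let $M(s)$ be the graded module $\bigoplus_{i\geq0}B_i$ with
differential
$$\sum_i\partial^{B_i}+\sum_i(\eta_i+s\zeta_i)\;.$$
Its square is zero, since every graded map $B_i\ra B_{i+2}[2]$ vanishes for
degree reasons. Put $M=M(1)$ and $N=M(0)$. For $s\neq0$ define an automorphism
$u_i$ of $B_i$ by
$$u_i=s^{-i-1}(sp_i+1-p_i)\mbox{ on }T_i\oplus B_i^+,\qquad
u_i=s^{-i}(sq_i+1-q_i)\mbox{ on }B_i^-\oplus T_i\;.$$
Both formulas give $s^{-i}$ on $T_i$. By Lemma~\ref{blocks}(b), the non-zero
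entries of $\eta_i$ and $\zeta_i$ go from $T_i\oplus B_i^+$ to
$(B_{i+1}^-\oplus T_{i+1})[1]$. Therefore
$u_{i+1}^{-1}(\eta_i+\zeta_i)u_i=\eta_i+s\zeta_i$. So $M(s)\in G\cdot M$ for all
$s\neq0$. As $s\mapsto M(s)$ is continuous, $M\leq_{top}N$.

The subcomplex $\bigoplus_{j\geq i}B_j$ of $M(s)$ lies in $D_{>c_i}$, and the
quotient lies in $D_{\leq c_i}$. Hence
$\tau_{\leq c_{i+1}}\tau_{>c_i}M(s)=B_i$. The connecting morphism
$B_i\ra B_{i+1}[1]$ is $\eta_i+s\zeta_i$, up to a conventional sign which we
suppress. In particular $M$ and $N$ have the same homology.

Suppose that $M\leq_\Delta N$. Take $\varphi:Y\ra M_R$ as in Lemma~\ref{arc},
which applies for every $n$. Let $Y_i$ be a projective resolution of
$\tau_{\leq c_{i+1}}\tau_{>c_i}Y$. We obtain identifications
$Y_i/tY_i\simeq B_i$ under which the connecting morphism
$y_i:Y_i\ra Y_{i+1}[1]$ reduces to $\eta_i$. Moreover
$K\otimes_RY_i\simeq(B_i)_K$.

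Let $C$ be the total complex of $A_R$-homomorphisms from $(B_i)_R$ to $Y_i$. It
consists of finitely generated free $R$-modules. The rank of $H_0(C)$ and the
dimension of $H_0(C/tC)$ both equal $\dim End(B_i)$. So the injection
$H_0(C)/tH_0(C)\ra H_0(C/tC)$ is onto, and the identity of $B_i$ lifts to a map
$(B_i)_R\ra Y_i$. By Nakayama's lemma this is a quasi-isomorphism.

Identify $Y_i$ with $(B_i)_R$ in this way. Then $y_i\in\eta_i+t(V_i)_R$. The map
$\varphi$ induces elements $g_i\in End(B_i)_R$, invertible over $K$, with
$$g_{i+1}[1]\,y_i=(\eta_i+\zeta_i)\,g_i\;.$$
Lemma~\ref{cut} now gives
$$v(\alpha_0(g_0))>v(\alpha_1(g_1))>v(\alpha_2(g_2))>\cdots\;.$$
This is impossible, since these numbers are non-negative integers.
\fin

The theorem of the introduction is now proved. Conditions (1) and (2) are
equivalent by Theorems~\ref{jsz}, \ref{hereditary}, \ref{infgldim} and
\ref{fingldim}. Conditions (2) and (3) are equivalent by Lemma~\ref{split} and
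Proposition~\ref{ray}.

\section{Examples and consequences for the algebraic relation}
\label{consequences}

\begin{Example}
Let $A=k[x]/(x^2)$. Up to contractible summands, the complexes of
Theorem~\ref{infgldim} are
$$M=(A\stackrel{x}{\lra}A),\qquad L=k\oplus k[1],\qquad
N=k\oplus\bigoplus_{i\geq1}A[i]\;.$$
So in the converse part of Theorem~\ref{jsz} it is not enough that $M$ alone has
bounded homology, even over an algebra of dimension two.
\end{Example}

\begin{Example}\label{auslander}
Let $A$ be given by the quiver $\bullet_1\rightleftarrows\bullet_2$, where the
path of length two from $1$ to $1$ is zero. Its global dimension is $2$, and the
simple module $S_1$ has the resolution $P_1\ra P_2\ra P_1$. For $i\geq0$ let
$B_i$ be this resolution shifted by $i$. Let $\zeta_i:B_i\ra B_{i+1}[1]$ send the
left copy of $P_1$ identically to the right copy. It spans $Ext^2_A(S_1,S_1)$,
and consecutive $\zeta_i$ compose to zero. Forming $M(s)$ as above with
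$\eta_i=0$ gives a topological degeneration
$$M\simeq(\cdots\lra P_2\lra P_2\lra P_1)\quad\mbox{to}\quad
N\simeq\bigoplus_{i\geq0}S_1[i]\;.$$
Here the $g_i$ in the proof of Theorem~\ref{fingldim} would be non-zero elements
of $R$ with $g_i\in tg_{i+1}R$. So $M\not\leq_\Delta N$.
\end{Example}

\begin{Cor}
If $A$ is piecewise hereditary, then $\leq_\Delta$ is a partial order on the
isomorphism classes of $D^-(A)$. If $A$ has infinite global dimension, then
$\leq_\Delta$ is not transitive on $D^-(A)$.
\end{Cor}

Proof. The second assertion is part of Theorem~\ref{infgldim}. For the first,
finitely many complexes can be given a common dimension array by adding
contractible summands, working upwards from the lowest degree. Transitivity then
follows from that of $\leq_{top}$. If $M\leq_{top}N\leq_{top}M$, then $\pi_nM$
and $\pi_nN$ have the same orbit closure in a variety, and so are isomorphic for
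every $n$. Hence $h_j(M)\simeq h_j(N)$ for all $j$, and $M\simeq N$ by
Lemma~\ref{split}.
\fin

Saor\'\i n and Zimmermann \cite{SZ2} showed that triangles
$Z\ra M\oplus Z\ra N\ra Z[1]$ define the same relation as $\leq_\Delta$ in a
triangulated category with split idempotents and artinian endomorphism rings.
This symmetry does not extend to $D^-(A)$.

\begin{Cor}
Let $A$ have finite global dimension and not be piecewise hereditary. Then
$D^-(A)$ contains a distinguished triangle $Z\ra M\oplus Z\ra N\ra Z[1]$ with
$M\not\leq_\Delta N$.
\end{Cor}

Proof. Take $M$ and $N$ from the proof of Theorem~\ref{fingldim}. Give a chosen
indecomposable summand of $B_i$ the weight $w$ if $u_i$ acts on it by $s^{-w}$.
Then $w\geq0$ and $|w-i|\leq1$. The $\eta_i$ preserve weights and the $\zeta_i$
raise them by one. So the summands of weight at least $w$ form a subcomplex $F^w$
of $M=F^0$, and $N=\bigoplus_{w\geq0}F^w/F^{w+1}$. The complex
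$Z=\bigoplus_{w\geq1}F^w$ is finitely generated in each degree. The direct sum of
the sequences $0\ra F^{w+1}\ra F^w\ra F^w/F^{w+1}\ra0$ gives the triangle.
\fin

\end{document}
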